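\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\gm}{\gamma}
\newcommand{\ol}{\overline}
\newcommand{\cl}{\operatorname{cl}}
\renewcommand{\labelenumi}{\roman{enumi})}

\title{\large\bf VASSILIEV INVARIANTS, PURE BRAIDS AND\\[2mm]
PRIME KNOTS OF GIVEN UNKNOTTING NUMBER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Stoimenow's theorem that the Vassiliev invariants
of bounded degree of any knot are shared by a prime knot of any prescribed
positive unknotting number, and by a prime alternating one if this number
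is large. The case of unknotting number one, due to Ohyama, Taniyama and
Yamada, is not assumed, but derived from a one-page computation in the pure
braid group. The proof uses neither claspers, nor signatures, nor the
primeness of unknotting number one knots.
\end{abstract}

\section{Introduction}

In \cite{OTY}, Ohyama, Taniyama and Yamada showed that Vassiliev invariants
of bounded degree never prevent a knot from having unknotting number one.
Stoimenow extended this to all unknotting numbers. Call two oriented knots
\emph{$n$-similar}, and write $K\sim_nK'$, if all Vassiliev invariants of
degree at most $n$, with values in any abelian group, agree on them.

\begin{theorem}[{\cite[theorem 1.2]{Sto}}]\label{main}
For every knot $K$ and all integers $n,u\ge1$ there is a prime knot
$K_{n,u}\sim_nK$ of unknotting number $u$. Given $K$ and $n$, it can be
taken prime and alternating for all but finitely many $u$.
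\end{theorem}

The proof in \cite{Sto} takes the case $u=1$ as given. It then applies
Scharlemann's theorem that unknotting number one knots are prime
\cite{Scharl}, and a result of Kirby and Lickorish \cite{KL}, to write
$K_{n,1}$ as the closure of a prime tangle. To this it adds copies of a
second prime tangle, built with the help of the knot $9_{34}$, and it
estimates the signatures of the resulting knots. The case $u=1$ itself was
proved by band sums with Brunnian links in \cite{OTY}, by web diagrams in
\cite{Ohyama}, and recently, with an extension to links, by clasper calculus
in the work of Bosman, Davis, Martin and Vance \cite{BDMV}.

Here we prove the whole theorem, including the case $u=1$, without these
ingredients. The main simplification is in that case. As in
\cite{OTY,BDMV}, we absorb an error of degree $k$ into the unknotting
crossing, at the price of an error of degree $k+1$. But we do so inside a
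single pure braid group, using the braid closure of Mostovoy and Stanford
\cite{MS}. The calculus of bands or claspers is then replaced by the
centrality of the lower central quotients, and the absorption becomes the
identity $[y,A]A=yAy^{-1}$. There are two further changes. Tying a knot
into the unknotting clasp makes all our knots prime at once, so that
Scharlemann's theorem is not needed even for $u=1$. And the unknotting
number is bounded from below by Fox colourings that can be read off the
diagram.

Three ideas are retained from \cite{Sto}, and reproved below: the rational
tangle $T$ of section \ref{S2}, its use to make a diagram alternating, and
the plan of adding tangles one at a time, so that no unknotting number is
skipped, while prime tangles guarantee primeness. That every knot is
$n$-similar to a prime alternating one goes back to Stanford \cite{Sta}.

Beside textbook facts on rational tangles, colourings and commutators, we
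quote the presentation of knots by pure braids and three classical theorems
of Menasco, Lickorish and Schubert. These are stated where they are used,
and none of them involves Vassiliev invariants or unknotting numbers.
Sections \ref{S2} and \ref{S3} provide the tangles, section \ref{S4}
contains the braid computation and the proof of theorem \ref{main}, and
section \ref{S5} has some closing remarks. The number $n\ge1$ is fixed
throughout.

\section{Commutators and rational tangles}\label{S2}

Let $P_m$ be the pure braid group on $m$ strands, and
$[x,y]=xyx^{-1}y^{-1}$. The lower central series is given by
$\gm_1P_m=P_m$ and $\gm_{k+1}P_m=[\gm_kP_m,P_m]$. The next lemma is all we
need to know about Vassiliev invariants.

\begin{lem}[Stanford \cite{Sta}]\label{lcs}
If a knot diagram contains a braid $x\in\gm_{n+1}P_m$, with any orientation
of the strands, then replacing $x$ by the trivial braid gives an
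$n$-similar knot.
\end{lem}

\begin{proof}
Let $I$ be the augmentation ideal of $\bZ P_m$. The identity
\[
[y,z]-1=\bigl((y-1)(z-1)-(z-1)(y-1)\bigr)y^{-1}z^{-1}
\]
gives $x-1\in I^{n+1}$ by induction. Any pure braid can be undone by
crossing changes, so $I$ is spanned by the differences of pure braids which
differ in one crossing. Hence $I^{n+1}$ is spanned by the alternating sums
of resolutions of braids with $n+1$ double points, and invariants of degree
at most $n$ vanish on these.
\end{proof}

A \emph{tangle} consists of two strings in a ball, with ends NW, NE, SW and
SE. The sum $X+Y$ is formed by placing $Y$ to the right of $X$, and $X+kY$
means $X+Y+\dots+Y$ with $k\ge0$ copies of $Y$. The closure $\ol X$ joins
the two left ends to each other, and likewise the two right ends. Thus
$\ol{X+Y}=\ol X\,\#\,\ol Y$.

Let $[0]$ be the tangle of two horizontal arcs. A tangle is \emph{rational}
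if it is homeomorphic to $[0]$ as a pair. Up to isotopy fixing the
boundary, rational tangles $[t]$ are classified by their fraction
$t\in\mathbb Q\cup\{\infty\}$ \cite{Conway}. Attaching the crossing $[1]$
on the right adds $1$ to $t$, and attaching it at the bottom adds $1$ to
$1/t$. For $r/s$ in lowest terms, $\ol{[r/s]}$ has determinant $|s|$. The
group $P_3$ acts on tangles by attaching a braid to the ends NE, SE and SW.

We write $X\sim_nY$ if the tangles $X$ and $Y$ connect their ends in the
same way, and replacing $X$ by $Y$ in any knot gives an $n$-similar knot.
For a prime $p$, a \emph{$p$-colouring} of a diagram labels the arcs by
elements of $\bZ_p$, so that at each crossing the colours of the two
underpassing arcs add up to twice the colour of the overpass.

\begin{prop}\label{T}
There are a braid $x\in\gm_{n+1}P_3$ and a prime $p$ such that the rational
tangle $T=x[0]$ has the following properties.
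\begin{enumerate}
\item $T\sim_n[0]$, and one crossing change turns $T$ into $[0]$.
\item $T=[r/s]$ with coprime $r>s>1$.
\item For any $a,b\in\bZ_p$, some $p$-colouring of $T$ gives both left ends
the colour $a$ and both right ends the colour $b$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\alpha,\beta\in P_3$ be the full twists of the two right ends and of
the two lower ends, which add $2$ to $t$ and to $1/t$ respectively. Put
\[
x_1=\alpha,\qquad x_{j+1}=[x_j,\beta],\qquad x=x_{n+1}.
\]
Since $\beta$ fixes $[0]$, we have $x_{j+1}[0]=x_j\beta x_j^{-1}[0]$. A
crossing change in the middle factor $\beta$ turns this tangle into $[0]$.
Together with lemma \ref{lcs}, this gives i).

Record a reduced fraction $r/s$ as the vector $\pm(r,s)$, and let
$e=(0,1)$. Then $\alpha$ and $\beta$ act by matrices in $SL_2(\bZ)$, and
$\beta v=v+2\det(v,e)\,e$. So if $x_je=\pm(r,s)$, then
\[
x_{j+1}e=e+2\det(e,x_je)\,x_je=-(2r^2,\;2rs-1).
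\]
Starting from $2/1$ we get the fractions $8/3$, $128/47,\dots$, and ii)
follows.

Let $p$ be a prime dividing the determinant $s$ of the knot $\ol T$. Then
$\ol T$ has a non-constant $p$-colouring. The two closing arcs get
different colours, because a colouring of a rational tangle which is
constant on the four ends is constant (undo the twists one at a time).
Composing this colouring with affine maps of $\bZ_p$ gives iii).
\end{proof}

This is one of the tangles $w_{n+1}$ of \cite{Sto}, written as a
commutator. We fix $x$, $p$ and $T$, and put $C=\ol T$. By i) and ii), $C$
is a non-trivial knot of unknotting number one, $n$-similar to the unknot.

\section{Modifying knots}\label{S3}

We use $T$ in three ways: to raise the unknotting number, to make a diagram
alternating, and to make a knot prime.

\begin{lem}\label{row}
Let the knot $J_0$ contain a tangle $X$, and let $J_k$ be obtained by
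replacing $X$ with $X+kT$. Then $J_k\sim_nJ_0$ for all $k$, and every
integer $u\ge u(J_0)$ is the unknotting number of some $J_k$.
\end{lem}

\begin{proof}
By proposition \ref{T}\,i), $J_{k+1}\sim_nJ_k$ and
$u(J_{k+1})\le u(J_k)+1$. So it suffices to show that $u(J_k)$ is
unbounded. Choose any $c_0,\dots,c_{k-1}\in\bZ_p$ and put $c_k=c_0$. Colour
the $i$-th copy of $T$ with $c_{i-1}$ on the left and $c_i$ on the right,
and the rest of $J_k$ with $c_0$. This shows that the $p$-colourings of
$J_k$ form a space of dimension at least $k$. A crossing change lowers the
dimension by at most one, since the colourings which are constant at that
crossing survive. For the unknot the dimension is $1$. Hence
$u(J_k)\ge k-1$. (This is Wendt's bound \cite{Wendt}.)
\end{proof}

A knot diagram with at least two crossings is \emph{prime} if no circle
meeting it transversely in two points has crossings on both sides.
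Equivalently, its checkerboard graph, which has a vertex for each shaded
region and an edge for each crossing, has no loop and no cut vertex.
Menasco's theorem \cite{Menasco} says that \emph{a prime alternating
diagram represents a prime knot}.

\begin{lem}\label{alt}
Let $D$ be a prime diagram of a knot $J$. There is a number $u_0$ such that
every $u\ge u_0$ is the unknotting number of a prime alternating knot
$n$-similar to $J$. If $D$ is alternating, one can take $u_0=u(J)$.
\end{lem}

\begin{proof}
View each crossing with its shaded quadrants on the left and right. It is
then a tangle $[1]$ or $[-1]$, and a diagram alternates exactly when only
one kind occurs. If $D$ alternates, choose the shading so that this kind is
$[1]$. Replace each crossing $[-1]$ by $[-1]+T=[r/s-1]$. We obtain a knot
$J_0\sim_nJ$, equal to $J$ if $D$ alternates, in which the place of every
crossing of $D$ is taken by a rational tangle of positive fraction. Let $X$
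be one of these tangles, and form $J_k$ as in lemma \ref{row}.

By Euclid's algorithm, a rational tangle of positive fraction is built from
$[1]$ by attaching crossings $[1]$ on the right and at the bottom. Thus
$J_k$ has a diagram all of whose crossings are of the kind $[1]$. Its graph
comes from that of $D$ by subdividing and doubling edges, which creates
neither loops nor cut vertices. So $J_k$ is alternating and prime, and
lemma \ref{row} gives the claim with $u_0=u(J_0)$.
\end{proof}

A tangle is \emph{prime} if it is not rational and has no local knot, that
is, no ball meets it in a single knotted arc. Lickorish's theorem
\cite[theorem 1]{Lick} says that \emph{a knot which a sphere cuts into two
prime tangles is prime}. We also use Schubert's results on the bridge
number $b$ (\cite{Schubert}, see also \cite{Schultens}): \emph{$b-1$ is
additive under connected sum, and any Whitehead double of a non-trivial
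knot $C$ has bridge number at least $2b(C)\ge4$}.

\begin{lem}\label{W}
There is a tangle $W\sim_n[2]$, which one crossing change turns into $[0]$,
such that $W+kT$ is prime for all $k\ge0$.
\end{lem}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.7,thick]
\draw (1.3,1.9)--(1.3,3.1) arc (0:180:0.3);
\draw[white,line width=5pt] (1.1,2.7)--(1.5,2.7);
\draw (-1,2.7)--(9,2.7);
\draw[white,line width=5pt] (0.7,2.5)--(0.7,2.9);
\draw (0.7,3.1)--(0.7,1.9);
\draw[rounded corners] (-1,0)--(0.7,0)--(0.7,0.7);
\draw[rounded corners] (1.3,0.7)--(1.3,0)--(9,0);
\draw[fill=white] (-0.5,0.7) rectangle (2.5,1.9);
\node at (1,1.3) {\small $C$ doubled};
\draw[fill=white] (3.6,-0.4) rectangle (5.2,3.1);
\node at (4.4,1.35) {$T$};
\draw[fill=white] (6.4,-0.4) rectangle (8,3.1);
\node at (7.2,1.35) {$T$};
\end{tikzpicture}
\caption{The tangle $W+2T$}\label{figW}
\end{figure}

\begin{proof}
Cut the diagram $\ol{x[0]}$ of $C$ open at a closing arc. Take two copies
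of the resulting knotted arc, parallel in the plane, and attach them to the
lower ends of the clasp $[2]$. This is $W$ (figure \ref{figW}). Its lower
string runs around a narrow knotted band, whose tip hooks the upper string.
A crossing change in the clasp frees the tip, and retracting the band gives
$[0]$. Doubling all strands is a homomorphism $P_3\to P_6$, so the double
of $x$ lies in $\gm_{n+1}P_6$. Replacing it by the trivial braid leaves
$[2]$, and so $W\sim_n[2]$ by lemma \ref{lcs}.

In both $W$ and $T$ each string runs from left to right and, taken by
itself, is unknotted. The same then holds in $W+kT$, which therefore has no
local knot. The closure of $W+kT$ is the connected sum of $\ol W$, a
Whitehead double of $C$, with $k$ copies of $C$. Its bridge number exceeds
$2$, so $W+kT$ is not rational.
\end{proof}

\section{Unknotting numbers and $n$-similarity}\label{S4}

It remains to find a knot from which to start. This is supplied by the
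following result of Ohyama, Taniyama and Yamada \cite{OTY}, for which we
now give the braid proof.

\begin{prop}\label{one}
Every knot $K$ is $n$-similar to a knot of unknotting number at most one.
\end{prop}

For odd $m$, the \emph{short-circuit closure} $\cl(w)$ of $w\in P_m$ joins
strands $i$ and $i+1$ at the bottom for odd $i$, and at the top for even
$i$. The result is a long knot, which runs through the strands
$1,\dots,m$ in this order.
\[
\begin{tikzpicture}[scale=0.5,thick]
\foreach \i in {1,...,5} {\draw (\i,-0.4)--(\i,2);}
\draw[fill=white] (0.5,0) rectangle (5.5,1.6);
\node at (3,0.8) {$w$};
\draw (1,-0.4) arc (180:360:0.5);
\draw (3,-0.4) arc (180:360:0.5);
\draw (2,2) arc (180:0:0.5);
\draw (4,2) arc (180:0:0.5);
\draw (1,2)--(1,2.8);
\draw[->] (5,-0.4)--(5,-1.2);
\end{tikzpicture}
\]
Every knot is such a closure for all large odd $m$ \cite[theorem 1]{MS}:
pull the maxima of a long knot up and its minima down, arranging them in
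the order in which the knot visits them. Fix an odd $m\ge6n$ for which $K$
is a closure. Write $P=P_m$ and $\gm_k=\gm_kP$, with $\gm_0=P$. Let
$A_{ij}=A_{ji}$ be the standard generators of $P$, each of which is undone
by one crossing change, and put
\[
A=A_{2n,4n}.
\]
Products of braids are read from top to bottom. Following \cite{MS}, we
consider the subgroups
\[
H_+=\{h:\cl(hw)=\cl(w)\text{ for all }w\in P\},\qquad
H_-=\{h:\cl(wh)=\cl(w)\text{ for all }w\in P\}
\]
of $P$. Clearly $A_{12}\in H_-$. We need one more source of elements.
\begin{itemize}
\item[$(*)$] Suppose that a braid in $P_{m-1}$ becomes trivial when a
certain strand is deleted. Then doubling that strand gives an element of
$H_+$ or of $H_-$.
\end{itemize}
Indeed, the closure joins the two parallel strands at the top or at the
bottom. Put the doubled braid at that end, and pull the joining arc through
it along these two strands. The braid left behind is trivial.

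\begin{lem}\label{key}
For $1\le k\le n$, every element of $\gm_k$ is congruent modulo $\gm_{k+1}$
to a product $h_+[y,A]\,h_-$ with $h_\pm\in H_\pm\cap\gm_k$ and
$y\in\gm_{k-1}$.
\end{lem}

\begin{proof}
Write the abelian group $L=\gm_k/\gm_{k+1}$ additively. Since
$y\mapsto[y,A]$ is a homomorphism $\gm_{k-1}\to L$, the classes of the
products in question form a subgroup $M$ of $L$. Recall that the class of
\[
c=[\dots[[a_1,a_2],a_3],\dots,a_k]
\]
in $L$ depends only on the classes of $a_1,\dots,a_k$ in $P/\gm_2$, and is
additive in each of them. Call such an expression a \emph{bracket} if its
entries are standard generators. The brackets generate $L$. The
\emph{support} of a bracket is the set of indices of its entries, and has
at most $2n$ elements.

Suppose that $M\ne L$, and choose a bracket $c\notin M$ whose support is as
large as possible. Let $i$ be in the support, and let $j=i\pm1$ be an index
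outside it. We claim that the bracket $c'$ obtained by renaming $i$ as $j$
is not in $M$ either.

Read $c$ as a braid on the $m-1$ strands other than $j$. Deleting strand
$i$ kills an entry of $c$, and hence kills $c$. Let
$\phi:P_{m-1}\to P$ be the homomorphism which doubles strand $i$ into the
strands $i$ and $j$. By $(*)$, the class of $\phi(c)$ lies in $M$.
Comparing linking numbers shows that, modulo $\gm_2$, $\phi$ sends $A_{il}$
to $A_{il}A_{jl}$ and fixes the other generators. Expanding, we get in $L$
\[
\phi(c)=c+c'+(\text{brackets of larger support}),
\]
where the last terms are those in which some, but not all, occurrences of
$i$ are renamed. They lie in $M$ by the choice of $c$. So $c+c'\in M$,
which proves the claim.

As $c'$ has a support of the same size as $c$, we can repeat this step, and
so slide the indices of $c$ to any positions in the same order. If $k=1$,
slide $c$ to $A_{12}\in H_-$. If $k>1$, slide the two indices of $a_k$ to
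$2n$ and $4n$. There is room for the at most $2n-2$ other indices before,
between and after these two, and the bracket takes the form $[y,A]$. In
both cases we reach an element of $M$, a contradiction.
\end{proof}

\begin{proof}[Proof of proposition \ref{one}]
We show for $k=1,\dots,n+1$ that
\[
K=\cl(gAg^{-1}z)\quad\text{for some }g\in P\text{ and }z\in\gm_k.
\]
For $k=1$ this only says that $K$ is a closure. Given $g$ and $z$ for some
$k\le n$, write $z\equiv h_+[y,A]\,h_-$ as in lemma \ref{key}. The three
factors lie in $\gm_k$, so they are central modulo $\gm_{k+1}$. Therefore
\[
gAg^{-1}z\;\equiv\;h_+\,g\,[y,A]A\,g^{-1}\,h_-
\;=\;h_+\,(gy)A(gy)^{-1}\,h_-\pmod{\gm_{k+1}}.
\]
Thus $gAg^{-1}z=h_+(gy)A(gy)^{-1}z'h_-$ with $z'\in\gm_{k+1}$. Dropping
$h_+$ and $h_-$ does not change the closure, and this completes the
induction.

For $k=n+1$, lemma \ref{lcs} gives $K\sim_n\cl(gAg^{-1})$. One crossing
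change in $A$ turns this knot into $\cl(1)$, the unknot.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Take $J\sim_nK$ from proposition \ref{one}. If $J$ is trivial, replace it
by $C$, so that in any case $u(J)=1$. Writing an unknotting crossing as
$[1]=[2]+[-1]$, we present $J$ as the union $S\cup[2]$ of a tangle $S$ and
a clasp, where $S\cup[0]$ is the unknot.

If $S$ is rational, then $J$ is a non-trivial rational knot. Its standard
diagram is prime and alternating, and lemma \ref{alt} gives both
assertions, with $u_0=1$.

Otherwise $S$ is prime, because a local knot in $S$ would be a connected
summand of the unknot. By lemma \ref{W} and Lickorish's theorem, all the
knots
\[
J_k=S\cup(W+kT),\qquad k\ge0,
\]
are prime. Lemma \ref{W} also shows that $J_0\sim_nJ$ and $u(J_0)\le1$. So
lemma \ref{row} gives the first assertion. Finally, a diagram of a prime
knot with the least number of crossings is prime. Lemma \ref{alt}, applied
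to such a diagram of $K_{n,1}$, gives the second assertion.
\end{proof}

\section{Loose ends}\label{S5}

We close with a by-product of the argument and two things it does not do.

\begin{rem}
By \cite[theorem 1]{MS}, the closures of braids in $P_{2b-1}$ are exactly
the knots of bridge number at most $b$. The proof of proposition \ref{one}
never changes the number of strands. So the knot found there can be taken
to have bridge number at most $\max(b(K),3n+1)$.
\end{rem}

\begin{rem}
It is observed in \cite{Sto} that the signature argument also yields the
analogue of theorem \ref{main} for the 4-genus. Colourings do not bound the
4-genus, so our proof does not cover that variant.
\end{rem}

The number $u_0$ in lemma \ref{alt} depends on how many crossings have to
be replaced. We therefore leave untouched the following problem, a version
of which is raised in \cite{Sto}.

\begin{question}
Can $K_{n,u}$ be taken prime and alternating for every $u\ge1$?
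\end{question}

\end{document}
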